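\documentclass[10pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Dressing operators and the Segal--Wilson class]{Convergent dressing operators and\\ the Segal--Wilson class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the complex Schr\"odinger operators whose formal Baker function converges (Theorem~\ref{main}). This answers, in the KdV case, a question of Segal and Wilson. The conditions are that the eigenfunctions are meromorphic, that the tau function grows at most like $e^{C|x|^2}$, and that Weyl's law for the zeros of an eigenfunction in a disc holds uniformly in the radius. For operators of arbitrary order we prove a similar criterion under a growth assumption on the coefficients (Theorem~\ref{general}). In \S\ref{sectionfew} we show that the Weyl law is automatic when the tau function has exponential type, and that this bound is sharp. The proofs rest on estimates for transfer matrices along paths that avoid the poles.
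\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Segal and Wilson \cite{SW} constructed a large family of solutions of the Gel'fand--Dikii hierarchies from a Grassmannian of subspaces of $L^2(S^1)$. It contains the rational, soliton and finite-gap solutions, together with many transcendental ones.

The differential operators that occur in this family can be defined as follows. Fix $n\geq2$, put $\partial=d/dx$, and let
\begin{equation}\label{eqL}
L=\partial^n+u_2(x)\partial^{n-2}+\dots+u_n(x)
\end{equation}
have coefficients holomorphic near $x=0$. There is a unique formal pseudodifferential operator
$$
K=1+\sum_{k\geq1}w_k(x)\partial^{-k}\quad\text{with}\quad L=K\partial^nK^{-1},\quad w_k(0)=0,
$$
called the dressing operator. The \emph{formal Baker function}
\begin{equation}\label{eqbaker}
\psi(x,z)=Ke^{xz}=e^{xz}\Big(1+\sum_{k\geq1}w_k(x)z^{-k}\Big)
\end{equation}
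satisfies $L\psi=z^n\psi$. The series usually diverges. We say that $L$ is in the \emph{Segal--Wilson class} if it converges for large $|z|$, uniformly for $x$ near $0$. Up to a rescaling of $x$, these are the operators of \cite{SW} that are regular at the origin.

In the introduction to \cite{SW}, Segal and Wilson point out that they have no satisfying description of this class beyond the convergence itself. Their theory gives a necessary condition: $L$ must be \emph{monodromy-free}. This means that the $u_j$, and all solutions of $Lf=\lambda f$ for all $\lambda\in\CC$, extend meromorphically to $\CC$. The condition is not sufficient, as the Airy operator $\partial^2+x$ shows.

Descriptions are known within special families. For $n=2$ and real potentials on the line, convergence corresponds to the reflectionless property at high energy; see Johnson \cite{Jo} and Kotani \cite{Ko}. For decaying coefficients, Sattinger and Szmigielski \cite{SS} relate it to compact support of the scattering data. Gesztesy and Weikard proved that monodromy-free elliptic potentials are finite-gap, and there are similar results for rational and simply periodic potentials that are bounded at infinity \cite{GW}. For arbitrary holomorphic germs, Domrin \cite{Do1,Do2} showed that Gevrey bounds on the formal scattering data force meromorphic continuation and an entire tau function, and he discussed the growth of that function.

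We go in the converse direction, from function theory in $x$ to convergence in $z$, with no assumption of reality, decay or periodicity. For a monodromy-free $L$, let $s(x,\lambda)$ be the solution of $Ls=\lambda s$ with
$$
s(0)=\dots=s^{(n-2)}(0)=0,\qquad s^{(n-1)}(0)=1 .
$$
Let $\nu(t,\lambda)$ be the number of zeros minus the number of poles of $s$ in $0<|x|\leq t$, counted with multiplicity, and put
$$
N(R,\lambda)=\int_0^R\nu(t,\lambda)\frac{dt}{t}.
$$
We say that $L$ obeys the \emph{uniform Weyl law} if
\begin{equation}\label{eqweyl}
\lim_{\lambda\to\infty}\frac{N(R,\lambda)}{R\,|\lambda|^{1/n}}=\kappa_n:=\frac n\pi\sin\frac\pi n\qquad\text{uniformly in }R\geq1 .
\end{equation}
For example, if $L=\partial^2$ and $\lambda=z^2$, then $s=\sinh(zx)/z$, and $\kappa_2=2/\pi$ records the spacing of its zeros. The content of \eqref{eqweyl} is the uniformity in $R$.

We prove that $\partial^2+u$ is in the Segal--Wilson class if and only if it is monodromy-free, $u=2(\log\tau)''$ for an entire function with $|\tau(x)|\leq Ce^{C|x|^2}$, and \eqref{eqweyl} holds. Thus a leading-order count of zeros controls the convergence of the whole series \eqref{eqbaker}. For $n\geq3$ we obtain the corresponding equivalence among operators whose coefficients are bounded in a mean sense. We do not know whether that boundedness is necessary, so our description is complete only for $n=2$.

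Section~\ref{sectionreview} collects the known results that we need. In \S\ref{sectionsize} we define the size of a differential operator and use it to bound transfer matrices. In \S\ref{sectioncriterion} we show that a matching lower bound forces the Baker function to converge. The two main theorems are proved in \S\ref{sectionzeros}, and \S\ref{sectionfew} treats potentials with few poles.

\section{Review: Baker functions and tau functions}\label{sectionreview}

Throughout, $\omega=e^{2\pi i/n}$ and $\lambda=z^n$. We write $\langle f\rangle_R$ for the mean of $f$ over the circle $|x|=R$. Positive constants $C,c$ may depend on $L$ and may change from line to line. Put
$$
a_i(z)=\partial^i\psi(0,z)=z^i+O(z^{i-1}),\qquad a(z)=(a_0,\dots,a_{n-1})^{t}.
$$
Note that $a_0=1$.

Write $L^2(S^1)=H_+\oplus H_-$, where $H_+$ is spanned by the $z^k$ with $k\geq0$ and $H_-$ by the remaining powers. Let $W$ be the graph of a trace class operator $A:H_+\to H_-$, and suppose that $z^nW\subset W$. The following facts are proved in \cite[\S\S3, 5, 8]{SW}.
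\begin{enumerate}
\item[i)] For small $x$ there is a unique $\psi_W(x,\cdot)\in W$ of the form $e^{xz}(1+O(z^{-1}))$. It satisfies $L_W\psi_W=z^n\psi_W$ for an operator $L_W$ of the form \eqref{eqL}.
\item[ii)] There is an entire function $\tau(x)$ with $\tau(0)=1$ such that $\tau e^{-xz}\psi_W$ is holomorphic on $\CC\times\{1<|z|\leq\infty\}$. The coefficients of $L_W$ are meromorphic, with poles only at zeros of $\tau$, and $u_2=n(\log\tau)''$.
\item[iii)] {\em (Schur expansion)} We have $\tau(x)=\sum_\alpha\pi_\alpha d_\alpha x^{|\alpha|}/|\alpha|!$. Here $\alpha$ runs over partitions, $d_\alpha$ is the number of standard tableaux of shape $\alpha$, and the $\pi_\alpha$ are the minors of $A$, up to sign.
\end{enumerate}

The next lemma is essentially contained in \cite{SW}.

\begin{lemma}\label{sw}
The operator $L$ is in the Segal--Wilson class if and only if $a(z)$ converges for large $|z|$. In that case $L$ is monodromy-free, and there are $r\geq1$ and an entire function $\tau$ with
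$$
\tau(0)=1,\qquad u_2=n(\log\tau)'',\qquad |\tau(x)|\leq Ce^{C|x|^2},
$$
such that $\tau e^{-xz}\psi$ is holomorphic on $\CC\times\{r\leq|z|\leq\infty\}$ and $\tau f$ is entire for every eigenfunction $f$ of $L$.
\end{lemma}

\begin{proof}
If \eqref{eqbaker} converges, so does $a(z)$. Conversely, suppose that $a(z)$ converges. Replacing $u_j(x)$ by $c^ju_j(cx)$ replaces $a_i(z)$ by $c^ia_i(z/c)$. So we may assume that $a_i=z^i(1+\sum_{l\geq1}\epsilon_{il}z^{-l})$ with $|\epsilon_{il}|\leq(4n)^{-l}$ for $0\leq i<n$.

Define $J:H_+\to L^2(S^1)$ by $J(z^{nk+i})=z^{nk}a_i$. Its $H_+$ component is unitriangular and at distance less than $1$ from the identity. Its $H_-$ component is of trace class. Hence $W=J(H_+)$ is a subspace of the above kind, and its elements of finite order in $z$ form the module $\bigoplus_{i<n}\CC[z^n]a_i$.

All $x$-derivatives of $\psi$ and $\psi_W$ at $x=0$ lie in this module. If $\psi\neq\psi_W$, the first nonzero derivative of $\psi-\psi_W$ at $0$ is $O(z^{-1})$. The module has no such element, so $\psi=\psi_W$ and $L=L_W$.

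We have $\sum|\pi_\alpha|^2=\det(1+A^*A)$ and $\sum_{|\alpha|=k}d_\alpha^2=k!$. So iii) and the Cauchy--Schwarz inequality give $|\tau(x)|^2\leq\det(1+A^*A)\,e^{|x|^2}$.

For large $|z|$ the functions $\psi(x,\omega^jz)$ form a basis of solutions, so $\tau f$ is entire when $|\lambda|$ is large. For fixed Cauchy data at $0$, the continuation of $f$ along any path avoiding the poles is entire in $\lambda$. Hence $\tau f$ is single-valued, and has no negative Laurent coefficients, for every $\lambda$.
\end{proof}

We also use two classical estimates. The first is Birkhoff's theorem on asymptotic solutions. The second is the lemma on the logarithmic derivative, in which $T_f$ denotes the Nevanlinna characteristic.

\begin{lemma}[Birkhoff, \cite{Bi}]\label{birkhoff}
Suppose that the $u_j$ are holomorphic near a segment $[0,x_0]$, and let $k\geq1$. For large $|z|$ the equation $Lf=z^nf$ has solutions $f_0,\dots,f_{n-1}$ such that, for $0\leq i<n$,
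$$
f_l^{(i)}(0)=a_i(\omega^lz)+O(|z|^{-k}),\qquad f_l^{(i)}(x_0)=O\big(|z|^i\,|e^{\omega^lzx_0}|\big).
$$
Here the series $a_i$ is truncated at $z^{-k}$.
\end{lemma}

\begin{lemma}[{\cite[Chapter 4]{Ya}}]\label{logder}
If $f$ is meromorphic on $\CC$ and $f(0)=1$, then for $R\geq1$
$$
\big\langle\log^+|f^{(i)}/f|\big\rangle_R\leq C_i\big(1+\log R+\log^+T_f(2R)\big),
$$
where $C_i$ depends only on $i$.
\end{lemma}

\section{The size of a differential operator}\label{sectionsize}

From now on the coefficients of $L$ are meromorphic on $\CC$ and regular at $0$. Put $U=\max(1,|u_2|^{1/2},\dots,|u_n|^{1/n})$, and define the \emph{size} $M$ of $L$ by
$$
\frac1{M(x)}=\inf_{y\in\CC}\Big(|x-y|+\frac1{U(y)}\Big).
$$
Regularized local scales of this kind are familiar for real Schr\"odinger operators (cf.\ \cite{Sh}). We have $M\geq U\geq1$. The function $1/M$ is $1$-Lipschitz and vanishes exactly at the poles. It follows that $|\nabla\log M|\leq M$, and that a path on which $M$ is integrable avoids the poles.

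\begin{definition}
The operator $L$ has \emph{bounded mean size} if $\iint_{|x|<R}M\leq CR^2$ for all $R\geq1$.
\end{definition}

For $n=2$ this property follows from the growth of the tau function, however the poles are clustered.

\begin{proposition}\label{size}
Let $u=2(\log\tau)''$, where $\tau$ is entire, $\tau(0)\neq0$ and $|\tau(x)|\leq Ce^{C|x|^2}$. Then $\partial^2+u$ has bounded mean size.
\end{proposition}

The proof is given in Appendix A.

For the rest of this section, $L$ is monodromy-free. Let $\Phi(x)=\Phi(x,z^n)$ be the matrix that sends the Cauchy data $(f,\dots,f^{(n-1)})^t$ of a solution at $0$ to its Cauchy data at $x$. It is single-valued in $x$, entire in $z$, and has determinant $1$. For $z\neq0$ put
$$
\mu(x)=\big(|z|+M(x)\big)\frac z{|z|},\qquad D(x)=\operatorname{diag}(1,\mu^{-1},\dots,\mu^{1-n}).
$$
We use Euclidean norms, and set
$$
h(\zeta)=\max_l\re(\omega^l\zeta),\qquad \beta=1-\cos\frac\pi n .
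$$

\begin{lemma}\label{path}
Let $\gamma$ be a unit speed path of length $|\gamma|$ from $x$ to $y$ that avoids the poles, and let $G=D(y)\Phi(y)\Phi(x)^{-1}D(x)^{-1}$. Then
$$
\log\|G\|\leq\int_\gamma h(z\dot\gamma)+C\int_\gamma M,\qquad
\log\|\wedge^2G\|\leq(2-2\beta)|z|\,|\gamma|+C\int_\gamma M ,
$$
where $C$ depends only on $n$ and the integrals are with respect to arc length.
\end{lemma}

\begin{proof}
For a solution $f$, put $Y_i=\mu^{-i}f^{(i)}$. Almost everywhere on $\gamma$ we have
\begin{align*}
\dot Y_i&=\mu\dot\gamma\,Y_{i+1}-i\frac{\dot\mu}{\mu}Y_i\qquad(0\leq i<n-1),\\
\dot Y_{n-1}&=\dot\gamma\Big(z^n\mu^{1-n}Y_0-\sum_{j=2}^nu_j\mu^{1-j}Y_{n-j}\Big)-(n-1)\frac{\dot\mu}{\mu}Y_{n-1}.
\end{align*}
By the definitions of $M$ and $\mu$,
$$
|\mu-z|=M,\quad |z^n\mu^{1-n}-z|\leq(n-1)M,\quad |u_j\mu^{1-j}|\leq M,\quad|\dot\mu/\mu|\leq M .
$$
So $\dot Y=(z\dot\gamma\,\Pi+O(M))Y$, where $\Pi$ is the cyclic permutation matrix. Since $\Pi$ is unitary, the Hermitian part of $z\dot\gamma\,\Pi$ has eigenvalues $\re(\omega^lz\dot\gamma)$. The largest is $h(z\dot\gamma)$, and the sum of any two is at most $2|z|\cos(\pi/n)$. Both bounds now follow from Gronwall's inequality.
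\end{proof}

Suppose in addition that $L$ has bounded mean size, and put $\Omega(x)=\int_{[0,x]}M$. Since $M$ is bounded near $0$, summing over dyadic annuli gives
\begin{equation}\label{eqomega}
\langle\Omega\rangle_R=\frac1{2\pi}\iint_{|x|<R}\frac{M}{|x|}\leq CR\qquad(R\geq1).
\end{equation}
We also have $|x|\leq\Omega(x)$ and $M(x)\leq M(0)e^{\Omega(x)}$.

Fix $\delta=\beta/50$. By Fubini's theorem we can choose circles $\Gamma_j=\{|x|=r_j\}$, for $j\geq0$, with
\begin{equation}\label{eqcircles}
(1+\delta)^j\leq r_j\leq(1+\delta)^{j+1},\qquad\int_{\Gamma_j}M\leq Cr_j .
\end{equation}
They do not depend on $z$. We set
$$
A_j(z)=\{x\in\Gamma_j:|\arg(zx)|\leq\delta\},\qquad T=|z|\,r_j .
$$
Below, ``for large $|z|$'' always means beyond a bound independent of $j$.

\begin{lemma}\label{upper}
For large $|z|$ and all $x\in\Gamma_j$,
\begin{equation}\label{equp1}
\|\Phi(x)^{\pm1}\|\leq e^{(1+2\delta)T},\qquad\|\wedge^2\Phi(x)\|\leq e^{(2-2\beta+3\delta)T}.
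\end{equation}
For large $|z|$, all $x\in A_j(z)$ and all $y\in A_j(z)\cup A_{j+1}(z)$,
\begin{equation}\label{equp2}
\|\Phi(y)\Phi(x)^{-1}\|\leq e^{8\delta T}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqomega}, every arc of $\Gamma_j$ of angle $\delta$ contains a point where $\Omega\leq Cr_j$. Using the radius to such a point and an arc of $\Gamma_j$, we join $0$ to any $x\in\Gamma_j$ by a path of length at most $(1+\delta)r_j$.

For \eqref{equp2}, take such a radius ending in $A_{j+1}(z)$. Go from $x$ to this radius along $\Gamma_j$, follow it outwards if necessary, and go to $y$ along a circle. The length is at most
$$
\big(2\delta+(2\delta+\delta^2)+2\delta(1+\delta)^2\big)r_j\leq7\delta r_j .
$$

On all these paths $\int M\leq Cr_j$. So the error terms in Lemma~\ref{path} are at most $\delta T/2$ for large $|z|$. At the endpoints we have $M\leq e^{Cr_j}$, hence $\|D\|=1$ and $\|D^{-1}\|\leq e^{\delta T/4}$ for large $|z|$. The claims follow from Lemma~\ref{path} and $h(\zeta)\leq|\zeta|$.
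\end{proof}

\section{A criterion for convergence of the Baker function}\label{sectioncriterion}

We now show that the Baker function converges as soon as the first bound in \eqref{equp1} is nearly attained. The first step of the proof is the argument with singular directions used in the multiplicative ergodic theorem and for dominated splittings (cf.\ \cite{Ra,BG}).

\begin{proposition}\label{criterion}
Let $L$ be monodromy-free and of bounded mean size. Suppose that for large $|z|$ and every $j\geq0$ there is a point $x\in A_j(z)$ with $\|\Phi(x)\|\geq e^{(1-4\delta)T}$. Then $L$ is in the Segal--Wilson class.
\end{proposition}

\begin{proof}
We take $|z|$ large throughout. The proof has four steps.

{\em (i) A limiting direction.} Let $\sigma_1(x)\geq\sigma_2(x)$ be the two largest singular values of $\Phi(x)$. By the hypothesis and Lemma~\ref{upper}, for every $x\in A_j(z)$ we have
\begin{equation}\label{eqsigma}
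\sigma_1(x)\geq e^{(1-12\delta)T},\qquad\sigma_2(x)=\frac{\|\wedge^2\Phi(x)\|}{\sigma_1(x)}\leq e^{(1-2\beta+15\delta)T}.
\end{equation}
In particular $\sigma_2/\sigma_1\leq e^{-\beta T}$. Let $P_x$ be the orthogonal projection onto the top eigenline of $\Phi(x)^*\Phi(x)$. Then
$$
\|\Phi(x)(1-P_x)\|=\sigma_2(x),\qquad|P_xv|\leq|\Phi(x)v|/\sigma_1(x)\quad(v\in\CC^n).
$$
Let $y\in A_j(z)\cup A_{j+1}(z)$. Since $P_x$ and $P_y$ have rank one,
$$
\|P_y-P_x\|=\|P_y(1-P_x)\|\leq\frac{\|\Phi(y)\Phi(x)^{-1}\|\,\sigma_2(x)}{\sigma_1(y)}\leq e^{(35\delta-2\beta)T}\leq e^{-\beta T}.
$$
These bounds are summable in $j$. So there is a unit row vector $\xi(z)$, unique up to a phase, such that $P(z)=\xi^*\xi$ satisfies
\begin{equation}\label{eqP}
\|P_x-P(z)\|+\big\|\sigma_1(x)^{-2}\Phi(x)^*\Phi(x)-P(z)\big\|\leq Ce^{-\beta T}
\end{equation}
for all $j$ and all $x\in A_j(z)$.

{\em (ii) Its asymptotic expansion.} Choose finitely many points of $\Gamma_0$, each joined to $0$ by a segment free of poles, so that every arc $A_0(z)$ contains one of them. Given $z$, call that point $x_0$. Let $v_0,\dots,v_{n-1}$ be the Cauchy data at $0$ of the solutions in Lemma~\ref{birkhoff}.

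Since $\delta\leq\pi/n$, we have $\re(\omega^lzx_0)\leq(1-\beta)|z|r_0$ for $1\leq l<n$. By \eqref{eqsigma}, $P_{x_0}v_l$ is then exponentially small in $|z|$. By \eqref{eqP},
\begin{equation}\label{eqxi}
\xi v_l=O(e^{-c|z|})\qquad(1\leq l<n).
\end{equation}

The matrix $V=(v_0,\dots,v_{n-1})$ has entries $z^i(\omega^{il}+O(z^{-1}))$. So $V^{-1}$ is bounded, and its first row $b$ has entries $b_i=n^{-1}z^{-i}(1+O(z^{-1}))$. By \eqref{eqxi},
$$
\xi=(\xi v_0)\,b+O(e^{-c|z|}).
$$
Since $|\xi|=1$, it follows that $|\xi v_0|\to n$ and $|\xi_{n-1}|\geq c|z|^{1-n}$. We may therefore define
$$
\eta(z)=\xi/\xi_{n-1}=b/b_{n-1}+O(e^{-c|z|}).
$$
This is a single-valued function of $z$ near $\infty$. It does not depend on the order $k$ in Lemma~\ref{birkhoff}. Hence it has a full asymptotic expansion as $z\to\infty$, namely the formal row vector $\hat\eta(z)$ determined by
\begin{equation}\label{eqeta}
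\hat\eta_{n-1}=1,\qquad\hat\eta(z)\,a(\omega^lz)=0\quad(1\leq l<n).
\end{equation}
Its entries are $\hat\eta_i=z^{n-1-i}(1+O(z^{-1}))$.

{\em (iii) The function $\eta$ is holomorphic.} Fix a large $z_1$ and put $x_j=r_j\bar z_1/|z_1|$. For $z$ in a small disc about $z_1$, we have $x_j\in A_j(z)$ for all $j$. Let $\mathbf e$ be the last standard basis vector. Write $\Phi=\Phi(x_j,z^n)$ and $S=\Phi\mathbf e$, and put
$$
\eta^{[j]}(z)=\frac{S^*\Phi}{|S|^2}=\frac{\mathbf e^*\Phi^*\Phi}{\mathbf e^*\Phi^*\Phi\,\mathbf e}.
$$
By \eqref{eqP} and the lower bound for $|\xi_{n-1}|$, these smooth functions converge to $\eta$ uniformly on the disc. For the same reason, $|S|\geq e^{(1-13\delta)T}$ when $j$ is large. Since $\Phi$ is holomorphic in $z$,
$$
\frac{\partial\eta^{[j]}}{\partial\bar z}=\frac{(\partial_zS)^*\,(\Phi-S\eta^{[j]})}{|S|^2}.
$$
For a unit vector $v$, the vector $(\Phi-S\eta^{[j]})v$ is the component of $\Phi v$ orthogonal to $S$. Its length is $|\Phi v\wedge S|/|S|\leq\|\wedge^2\Phi\|/|S|$. Cauchy's estimate on a disc of radius $1$, together with \eqref{equp1}, gives $|\partial_zS|\leq e^{(1+4\delta)T}$. Therefore
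$$
\Big|\frac{\partial\eta^{[j]}}{\partial\bar z}\Big|\leq\frac{|\partial_zS|\,\|\wedge^2\Phi\|}{|S|^3}\leq e^{(46\delta-2\beta)T}\leq e^{-\beta T}.
$$
This tends to $0$ uniformly as $j\to\infty$, so $\eta$ is holomorphic.

{\em (iv) Conclusion.} The function $\eta$ is holomorphic near $\infty$ and has polynomial growth. So its asymptotic expansion $\hat\eta$ is its Laurent series, and converges. By \eqref{eqeta},
$$
\hat\eta(\omega^{-l}z)\,a(z)=0\qquad(1\leq l<n).
$$
Since $a_0=1$, these are $n-1$ linear equations for $a_1,\dots,a_{n-1}$ with convergent coefficients. The leading term of their determinant is a nonzero Vandermonde determinant. By Cramer's rule $a(z)$ converges, and Lemma~\ref{sw} applies.
\end{proof}

\section{Zeros of eigenfunctions and the Segal--Wilson class}\label{sectionzeros}

We now relate the growth of $\Phi$ to the counting function $N(R,\lambda)$. The vector $S(x)=\Phi(x)\mathbf e$ consists of $s(x,\lambda)$ and its first $n-1$ derivatives. Jensen's formula and a direct integration give
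\begin{equation}\label{eqjensen}
N(R,\lambda)=\langle\log|s|\rangle_R+\log\frac{(n-1)!}{R^{n-1}},\qquad\langle h(zx)\rangle_R=\kappa_n|z|R .
\end{equation}

\begin{theorem}\label{general}
Let $L$ be an operator \eqref{eqL} of any order $n\geq2$, with meromorphic coefficients regular at $0$, and of bounded mean size. Then $L$ is in the Segal--Wilson class if and only if it is monodromy-free and obeys the uniform Weyl law. In that case, for $R\geq1$ and large $|\lambda|$,
\begin{equation}\label{eqsharp}
N(R,\lambda)=\kappa_nR\,|\lambda|^{1/n}+O(R+\log|\lambda|).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{sw}, we may assume in both directions that $L$ is monodromy-free. Put
$$
g(x)=\log|D(x)S(x)|-h(zx).
$$
The first entry of $DS$ is $s$, and $g(0)\leq0$. So Lemma~\ref{path}, applied to the segment $[0,x]$, gives
\begin{equation}\label{eqg}
\log|s(x)|-h(zx)\leq g(x)\leq C\,\Omega(x).
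\end{equation}

Suppose first that \eqref{eqweyl} holds. By \eqref{eqjensen} and \eqref{eqg} we have $\langle g\rangle_R\geq-o(|z|R)$ as $z\to\infty$, uniformly in $R\geq1$. By \eqref{eqomega}, the positive part of $g$ has mean at most $CR$. Hence the negative part satisfies
\begin{equation}\label{eqneg}
\langle g^-\rangle_R=o(|z|R)\qquad\text{uniformly in }R\geq1 .
\end{equation}
On the circle $\Gamma_j$, Lemma~\ref{path} and \eqref{eqcircles} give
$$
|g(r_je^{i\theta})-g(r_je^{i\theta'})|\leq2T|\theta-\theta'|+Cr_j .
$$
Let $x=r_j\bar z/|z|$, with $|z|$ large. If $g(x)<-\delta T$, then $g<-\delta T/4$ on an arc of $\Gamma_j$ of angle $\delta/2$. This gives $\langle g^-\rangle_{r_j}\geq\delta^2T/(16\pi)$, contrary to \eqref{eqneg}. Therefore
$$
\|\Phi(x)\|\geq|D(x)S(x)|\geq e^{(1-\delta)T},
$$
and $L$ is in the Segal--Wilson class by Proposition~\ref{criterion}.

Conversely, let $L$ be in the Segal--Wilson class. We prove \eqref{eqsharp}, which implies \eqref{eqweyl}. Take $r$ and $\tau$ as in Lemma~\ref{sw}, and let $\Omega(x)<\infty$. Recall that $|x|\leq\Omega(x)$ and $M(x)\leq Ce^{\Omega(x)}$. For $|z|=r$, Lemma~\ref{path} therefore gives
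\begin{equation}\label{eqpsi}
|z^{-i}e^{-xz}\partial^i\psi(x,z)|\leq Ce^{C\Omega(x)}\qquad(0\leq i<n).
\end{equation}
The function on the left is the modulus of a function holomorphic on $r\leq|z|\leq\infty$. By the maximum principle, \eqref{eqpsi} holds for all $|z|\geq r$.

Given $x$ and a large $\lambda$, choose the root $z$ for which $h(zx)=\re(zx)$. Since $\det\Phi=1$,
$$
\det\big(S(x),\Phi(x)a(\omega z),\dots,\Phi(x)a(\omega^{n-1}z)\big)=\det\big(\mathbf e,a(\omega z),\dots,a(\omega^{n-1}z)\big).
$$
The leading term on the right is a Vandermonde determinant, so the right side is bounded away from zero. On the left we use Hadamard's inequality, \eqref{eqpsi} and $\omega+\dots+\omega^{n-1}=-1$. This yields
\begin{equation}\label{eqlow}
\log|S(x)|\geq h(zx)-C\big(\Omega(x)+\log|z|\big).
\end{equation}

It remains to pass from $S$ to $s$. The function $f=(n-1)!\,s/x^{n-1}$ satisfies $f(0)=1$. Since $\tau s$ is entire, $f$ has $O(R^2)$ poles in $|x|\leq2R$, and they lie at zeros of $\tau$. Together with \eqref{eqg} and \eqref{eqomega}, this gives $T_f(2R)\leq C|z|R^2$. By Lemma~\ref{logder} and the Leibniz rule,
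\begin{equation}\label{eqSs}
\langle\log|S|\rangle_R-\langle\log|s|\rangle_R\leq C\log(|z|R).
\end{equation}
Now average \eqref{eqg} and \eqref{eqlow} over $|x|=R$. With \eqref{eqomega}, \eqref{eqSs} and \eqref{eqjensen}, we obtain \eqref{eqsharp}.
\end{proof}

For Schr\"odinger operators the assumption on the size disappears. This is our main result.

\begin{theorem}\label{main}
Let $u$ be holomorphic near $0$. The operator $L=\partial^2+u$ is in the Segal--Wilson class if and only if the following three conditions hold.
\begin{enumerate}
\item[i)] {\rm(Monodromy)} $L$ is monodromy-free.
\item[ii)] {\rm(Growth)} $u=2(\log\tau)''$ for an entire function $\tau$ with $|\tau(x)|\leq Ce^{C|x|^2}$.
\item[iii)] {\rm(Weyl law)} $N(R,\lambda)/(R\,|\lambda|^{1/2})\to2/\pi$ as $\lambda\to\infty$, uniformly in $R\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions i) and ii) are necessary by Lemma~\ref{sw}. Suppose that they hold. Then $\tau(0)\neq0$, because $u$ is regular at $0$. So $L$ has bounded mean size by Proposition~\ref{size}, and Theorem~\ref{general} applies.
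\end{proof}

\begin{remark}
Given ii), condition i) is local and explicit. By Duistermaat and Gr\"unbaum \cite{DG}, it says that at each pole $a$,
$$
u=-\frac{k(k+1)}{(x-a)^2}+\sum_{i\geq0}c_i(x-a)^i,\qquad c_1=c_3=\dots=c_{2k-1}=0,
$$
for some integer $k\geq1$. Note also that the proof of convergence uses only the lower bound in iii).
\end{remark}

\begin{remark}
For $n\geq3$ the function $\tau(x)$ determines only $u_2$, and Proposition~\ref{size} has no direct analogue. For example, $\partial^3+x$ has $u_2=0$ but does not have bounded mean size. To complete the description for $n\geq3$ along these lines, one would have to show that every operator of the Segal--Wilson class has bounded mean size. We leave this open.
\end{remark}

\section{Potentials with few poles}\label{sectionfew}

In this section $n=2$. We ask when condition iii) of Theorem~\ref{main} can be replaced by a bound on the growth of $\tau$. The threshold turns out to be exponential type.

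\begin{corollary}\label{few}
Suppose that conditions {\rm i)} and {\rm ii)} of Theorem~\ref{main} hold, and that $\tau$ has $O(R)$ zeros in $|x|<R$, counted with multiplicity. Then $L$ is in the Segal--Wilson class. In particular, this applies to every monodromy-free $L$ whose tau function has exponential type.
\end{corollary}

\begin{proof}
We check the hypothesis of Proposition~\ref{criterion}. Fix $z$ and $j$. Write $x=(t+iy)\bar z/|z|$ with $t,y$ real, and call $y$ the height of $x$.

There are at most $Cr_j$ zeros of $\tau$ in $|x|<8r_j$. Apply the Hardy--Littlewood maximal inequality to the counting measure of their heights. It gives a height $y_0$, with $|y_0|\leq r_j\sin\delta$, such that every interval $[y_0-\ell,y_0+\ell]$ contains at most $B\ell$ of these heights. The constant $B$ is independent of $z$ and $j$. The $k$-th nearest height is then at distance at least $k/B$ from $y_0$. By \eqref{eqlocal} below, $|u|\leq2B^2\sum k^{-2}+C$ on the chord of $\Gamma_j$ at height $y_0$.

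This chord runs from a point $x'$ to a point $x\in A_j(z)$, and has length at least $2r_j\cos\delta$. Along it, the functions $Y_\pm=f\pm f'/z$ satisfy
$$
\frac{dY_\pm}{dt}=\pm|z|Y_\pm+O\Big(\frac{|Y_+|+|Y_-|}{|z|}\Big).
$$
Start with $(Y_+,Y_-)=(1,0)$ at $x'$. For large $|z|$ the inequality $|Y_-|\leq|Y_+|$ is preserved, and $\frac{d}{dt}\log|Y_+|\geq|z|-1$. Hence $\|\Phi(x)\Phi(x')^{-1}\|\geq e^{(2-\delta)T}$ for large $|z|$. By \eqref{equp1} we get $\|\Phi(x)\|\geq e^{(1-3\delta)T}$, as required.
\end{proof}

Any faster growth allows divergence. In particular, condition iii) cannot be dropped from Theorem~\ref{main}.

\begin{proposition}\label{example}
Let $\rho$ be a positive increasing function on $[0,\infty)$ that tends to infinity. There is an entire function $\tau$, with $\tau(0)\neq0$ and $\log|\tau(x)|\leq1+|x|\rho(|x|)$, such that $\partial^2+2(\log\tau)''$ is monodromy-free but is not in the Segal--Wilson class.
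\end{proposition}

\begin{proof}
We superpose increasingly narrow and distant solitons. For positive numbers $\epsilon_1,\epsilon_2,\dots$, put
$$
\tau_N(x;z)=\sum_{I\subset\{1,\dots,N\}}\ \prod_{p\in I}\epsilon_pe^{2px}\frac{z-p}{z+p}\prod_{\substack{p,q\in I\\p<q}}\Big(\frac{p-q}{p+q}\Big)^2,\qquad\tau_N(x)=\tau_N(x;\infty).
$$
By the standard $N$-soliton formulas (see \cite{SW}), the function $\psi_N=e^{xz}\tau_N(x;z)/\tau_N(x)$ satisfies $\psi_N''+2(\log\tau_N)''\psi_N=z^2\psi_N$. So the series $a_1(z)$ of this operator is the expansion at $\infty$ of the rational function $\psi_N'(0,z)/\psi_N(0,z)$.

We choose the $\epsilon_N$ inductively. We have
$$
\tau_N(0;z)=F_0(z)+\epsilon_N\frac{z-N}{z+N}F_1(z),
$$
where $F_0,F_1$ do not depend on $\epsilon_N$ and are regular and positive at $z=-N$. For small $\epsilon_N$, this function has a zero $z_N$ with $0<|z_N+N|<1/2$. Letting $x\to-\infty$ shows that the Wronskian of $\psi_N(x,z)$ and $\psi_N(x,-z)$ is $-2z$. So $\psi_N'(0,z_N)\neq0$, and $a_1$ has a pole at $z_N$. Hence there is $k_N\geq N$ with
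\begin{equation}\label{eqdiv}
\big|[z^{-k_N}]\,a_1\big|>(N-1)^{k_N},
\end{equation}
where $[z^{-k}]a_1$ denotes the coefficient of $z^{-k}$.

By the Riccati equation for $\psi'/\psi$, each coefficient of $a_1$ is a universal polynomial in finitely many derivatives of $u$ at $0$. We can therefore take $\epsilon_{N+1},\epsilon_{N+2},\dots$ so small that \eqref{eqdiv} remains true for the limiting potential. This puts only finitely many conditions on each $\epsilon_p$.

We also require $\epsilon_p\leq2^{-p}e^{-2pR_p}$, where $R_p$ increases to infinity and $\rho(R_p)\geq p(p+1)$. Then $\tau_N$ converges locally uniformly to an entire function $\tau$, with $\tau(0)>0$ and
$$
\log|\tau(x)|\leq\sum_p\log\big(1+\epsilon_pe^{2p|x|}\big)\leq1+\sum_{p:\,R_p<|x|}2p|x|\leq1+|x|\rho(|x|).
$$
By \eqref{eqdiv}, the series $a_1$ of the limiting operator diverges.

Finally, fix $\lambda$ and Cauchy data at $0$, and let $f_N$ be the corresponding solution for the $N$-th operator. By Lemma~\ref{sw}, $\tau_Nf_N$ is entire. These functions converge uniformly on every circle about $0$ that avoids the zeros of $\tau$, by continuous dependence on the coefficients. By the maximum principle they converge on all of $\CC$. The limit divided by $\tau$ is a meromorphic solution with the given data, so the limiting operator is monodromy-free.
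\end{proof}

\appendix

\section{The mean size of a Schr\"odinger operator}

We prove Proposition~\ref{size}. We use the Calder\'on--Zygmund weak type inequality for the Beurling transform \cite[Chapter II]{St}, in the following form.

\begin{lemma}\label{cz}
For any points $\alpha_1,\dots,\alpha_k\in\CC$, not necessarily distinct, and any $t>0$,
$$
\area\Big\{x:\Big|\sum_{i=1}^k\frac1{(x-\alpha_i)^2}\Big|>t\Big\}\leq\frac{Ck}{t},
$$
where $C$ is an absolute constant.
\end{lemma}

This follows from the statement for $L^1$ functions. Indeed, spreading a point mass uniformly over a small disc does not change its transform outside the disc.

Normalize $\tau(0)=1$ and let $R\geq1$. By Jensen's formula, $\tau$ has at most $CR^2$ zeros in $|x|<8R$, and $\big\langle\,|\log|\tau||\,\big\rangle_{8R}\leq CR^2$. Differentiate twice the Poisson--Jensen formula for the disc of radius $Q=8R$. This gives
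$$
(\log\tau)''=-\sum_\alpha\frac1{(x-\alpha)^2}+\sum_\alpha\frac{\bar\alpha^2}{(Q^2-\bar\alpha x)^2}+\frac1{2\pi}\int_0^{2\pi}\frac{4Qe^{i\theta}\log|\tau(Qe^{i\theta})|}{(Qe^{i\theta}-x)^3}\,d\theta ,
$$
where $\alpha$ runs over the zeros in the disc. For $|x|\leq4R$, the last two terms are bounded independently of $R$. So
\begin{equation}\label{eqlocal}
u(x)=-2\sum_{|\alpha|<8R}\frac1{(x-\alpha)^2}+O(1)\qquad(|x|\leq4R).
\end{equation}
By Lemma~\ref{cz}, $\area\{|x|<4R:U(x)>t\}\leq CR^2/t^2$ for large $t$. The same bound is trivial for bounded $t$. Integrating it, we get
\begin{equation}\label{eqtail}
\iint_{|x|<4R}(U-t/2)^+\leq\frac{CR^2}{t}\qquad(t>0).
\end{equation}

We now pass from $U$ to $M$. Let $t\geq1$. If $|x|<R$ and $M(x)>t$, then $x$ is within $1/t$ of the set
$$
E=\{y:|y|<2R,\ |u(y)|^{1/2}>t\},
$$
in which we include the poles. Choose a maximal set of points $y_1,\dots,y_p\in E$ at mutual distances at least $2/t$. The discs of radius $3/t$ about these points cover $\{|x|<R:M(x)>t\}$. The open discs of radius $1/t$ about them are disjoint and lie in $|x|<3R$.

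At most $CR^2$ of the smaller discs contain a pole. On each of the others $|u|^{1/2}$ is subharmonic and exceeds $t$ at the center. So the integral of $(U-t/2)^+$ over such a disc is at least $\pi/(2t)$. By \eqref{eqtail}, there are at most $CR^2$ of these discs as well. Thus $p\leq CR^2$, and
$$
\area\{|x|<R:M(x)>t\}\leq\frac{CR^2}{t^2}\qquad(t\geq1).
$$
Integrating over $t$ gives $\iint_{|x|<R}M\leq CR^2$. This proves Proposition~\ref{size}.\qed

\end{document}
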